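\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\reg}{reg}

\title[Gr\"obner bases of simplicial toric ideals]{On the Eisenbud--Goto Bound
and Gr\"obner Bases of Simplicial Toric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13P10; Secondary 13F65, 14M25, 11B75.}
\keywords{toric ideal, Gr\"obner basis, Eisenbud--Goto conjecture,
simplicial semigroup, zero-sum sequence}

\begin{document}

\begin{abstract}
We prove that the ideal of a simplicial projective toric variety of degree $e$
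and codimension $c$ has a reverse lexicographic Gr\"obner basis of binomials of
degree at most $e-c+1$. This holds in every dimension and over every field, with
no assumption on the singularities, and it is sharp for all $e$ and $c$. It
settles a problem studied by Hellus, Hoa and St\"uckrad, whose general bound is
about twice as large. In particular, the equations of every simplicial toric
variety obey the degree bound predicted by the Eisenbud--Goto conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a finite subset of $\ZZ^d$ whose convex hull has dimension $d$. The
\emph{toric ideal} $I_A$ is the ideal of relations among the monomials $st^a$,
$a\in A$. It defines a projective variety of codimension $c=|A|-d-1$, whose
degree $e$ is the normalized volume of the convex hull of $A$ in the affine
lattice generated by $A$. The ideal and the variety are called
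\emph{simplicial} if this convex hull is a simplex. Monomial curves, Veronese
varieties and their finite coordinate projections are simplicial. Such a variety
can be far from normal or Cohen--Macaulay. Hoa and St\"uckrad \cite{HS} showed
that its reduction number is nevertheless at most $e-c$, and Hellus, Hoa and
St\"uckrad \cite{HHS} used this to bound the degree of a Gr\"obner basis of
$I_A$ by roughly $2(e-c)$.

This paper removes the factor of two and obtains the exact bound. The new
ingredient is a theorem about long zero-sum free sequences in the finite abelian
group attached to the simplex.

\subsection{The motivating conjecture}
Eisenbud and Goto \cite{EG} proposed that a nondegenerate homogeneous prime ideal
over an algebraically closed field has Castelnuovo--Mumford regularity at most
its degree, minus its codimension, plus one. This is true for curves \cite{GLP}
but false in general \cite{MP}. The toric case is one of the main cases left open
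by the counterexamples.

\begin{conj}\label{EGconj}
Every toric ideal as above, with $c\geq 1$, satisfies $\reg I_A\le e-c+1$. In
particular, $I_A$ is generated in degrees at most $e-c+1$.
\end{conj}

Even the weaker assertion that $I_A$ is generated in degrees at most $e$ is a
long-standing problem; see Sturmfels \cite[\S4]{St2}. For arbitrary toric ideals,
Caviglia and Hilmer \cite{CH} recently proved $\reg I_A\le e^e(e-1)$. Conjecture
\ref{EGconj} is known in codimension two \cite{PS}. For simplicial ideals it has
been verified under various additional hypotheses, for instance when the
coordinate ring has an isolated singularity \cite{HH} or is seminormal
\cite{Ni}. See also \cite{HS}, \cite{BEN} and \cite{GGG}.

One may ask for more than generators. In generic coordinates, the regularity
bounds the degree of the reverse lexicographic Gr\"obner basis \cite{BS}. But a
generic change of coordinates destroys the binomial structure, which is what one
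needs in the applications to integer programming and combinatorics \cite{St1}.
This leads to the problem taken up in \cite{HHS}.

\begin{question}\label{mainq}
Does every simplicial toric ideal have a Gr\"obner basis, in the given
coordinates, of degree at most $e-c+1$?
\end{question}

A bound on the regularity does not formally imply a positive answer. Hellus, Hoa
and St\"uckrad proved the bound $\max\{2,\,2(e-c)-1\}$ for the reverse
lexicographic order, and reached $e-c+1$ in special cases. The generators of the
corresponding initial ideal have recently been studied by Hanyu \cite{Ha}.

\subsection{From binomials to finite groups}
Write $y_0,\dots,y_d$ for the variables belonging to the vertices of the simplex,
and $x_1,\dots,x_c$ for the others. Reducing barycentric coordinates modulo
integers sends each monomial to an element of an abelian group $G$ of order $e$.
A monomial in the $x_j$ alone can be viewed as a sequence in $G$. If the monomial
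is standard, the partial sums of this sequence are distinct, and counting them
bounds its degree by $e-c$. This is the argument of \cite{HS}.

The difficulty lies in Gr\"obner basis elements of the form
$$
Uy^{\alpha}-Vy^{\beta},\qquad \alpha,\beta\neq 0,
$$
where $U$ and $V$ are standard monomials in the $x_j$. The degree of such a
binomial can be as large as $\deg U+\deg V-1$, so bounding $U$ and $V$ separately
costs a factor of two. If $\deg U+\deg V$ is large, the two sequences do share a
partial sum, and one would like to exchange the corresponding factors of $U$ and
$V$. However, the exchange may require negative powers of the $y_l$, since there
are $d+1$ inequalities to respect. We show that the longer sequence must be
constant, and use this to satisfy all of the inequalities at once.

\subsection{The main results}
Order the monomials by the graded reverse lexicographic order with
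\begin{equation}\label{order}
x_1\succ\dots\succ x_c\succ y_0\succ\dots\succ y_d .
\end{equation}
The numbering within each of the two groups of variables is arbitrary.

\begin{thm}\label{main}
Let $I_A$ be a simplicial toric ideal of degree $e$ and codimension $c\ge1$, over
any field. Then every element of the reduced Gr\"obner basis of $I_A$ for the
order \eqref{order} has degree at most $e-c+1$.
\end{thm}

So Question \ref{mainq} has a positive answer. We also obtain the second
assertion of Conjecture \ref{EGconj} for the whole simplicial class.

\begin{cor}\label{gens}
Every simplicial toric ideal of degree $e$ and codimension $c\geq 1$ is generated
by binomials of degree at most $e-c+1$.
\end{cor}

Both statements are sharp for every possible triple $(d,c,e)$; see Example
\ref{sharp}. They do not settle Conjecture \ref{EGconj} in full: we prove nothing
here about higher syzygies or about polytopes other than simplices.

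Section \ref{prelim} introduces the group $G$ and the counting lemmas. Section
\ref{tech} proves the interpolation theorem on which the paper rests. Section
\ref{proofs} deduces Theorem \ref{main} and ends with examples and questions.
Apart from basic facts on Gr\"obner bases, the proofs are self-contained.

Throughout, $K$ is an arbitrary field. Inequalities between vectors, and the
operations $\min$ and $\lceil\,\cdot\,\rceil$, are taken coordinate by
coordinate. We write $|\xi|$ for the sum of the coordinates of a vector $\xi$.

\section{Preliminaries}\label{prelim}

This section fixes notation. Except for the last part of Lemma \ref{count}, its
content is standard or can be found in \cite{St1}, \cite{HS} and \cite{HHS}.

\subsection{Barycentric coordinates and the group $G$}
Using barycentric coordinates, identify the vertices of the simplex with the unit
vectors $\epsilon_0,\dots,\epsilon_d$ of $\QQ^{d+1}$. The other points of $A$
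become distinct vectors
$$
p_1,\dots,p_c\in[0,1)^{d+1},\qquad |p_j|=1 .
$$
Set
$$
\Lambda=\ZZ^{d+1}+\ZZ p_1+\dots+\ZZ p_c,\qquad G=\Lambda/\ZZ^{d+1}.
$$
For a monomial $M=x^ay^\alpha$ of $K[x_1,\dots,x_c,y_0,\dots,y_d]$, put
$$
\pi(M)=\sum_j a_jp_j+\alpha\in\Lambda ,
$$
and let $[M]\in G$ be the class of $\pi(M)$. Thus $\pi(M)\ge0$ and
$|\pi(M)|=\deg M$. Two monomials are \emph{equivalent} if they have the same
image under $\pi$. The ideal $I_A$ is spanned by the differences of equivalent
monomials \cite[Lemma 4.1]{St1}.

The ring $K[x,y]/I_A$ is a finite $K[y]$-module of rank $[\Lambda:\ZZ^{d+1}]$.
Hence
$$
|G|=e .
$$
Each element of $G$ has exactly one representative in $[0,1)^{d+1}$. So the
classes $[x_1],\dots,[x_c]$ are distinct and nonzero. We put
$$
G^\circ=G\setminus\{0,[x_1],\dots,[x_c]\},\qquad E=|G^\circ|=e-c-1 .
$$
In this notation, the bound in Theorem \ref{main} is $E+2$.

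If $[T]=[T']$, then $\pi(T)-\pi(T')$ is an integer vector. Since $\pi(T')\ge0$,
it follows that for each coordinate $l$,
\begin{equation}\label{round}
[T]=[T']\ \text{ and }\ \pi(T)_l<1\quad\Longrightarrow\quad
\pi(T)_l\le\pi(T')_l .
\end{equation}

\subsection{Standard monomials}
Besides the fact that it is a monomial order, we use only the following property
of \eqref{order}. Let $M$ and $N$ have the same degree and let $0\le t\le d$.
Then
\begin{equation}\label{revlex}
N\prec M\quad\text{if $N$ involves one of $y_t,\dots,y_d$ and $M$ involves none
of them.}
\end{equation}

A monomial is \emph{standard} if it is not in the initial ideal of $I_A$, that
is, if it is the smallest monomial in its equivalence class. Divisors of standard
monomials are standard. The reduced Gr\"obner basis of $I_A$ consists of the
binomials $M-N$, where $M$ is a non-standard monomial all of whose proper
divisors are standard, and $N$ is the standard monomial equivalent to $M$; see
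\cite[Chapters 4 and 5]{St1}. We always write these binomials with $M\succ N$.

\begin{lem}\label{share}
Let $M-N$ belong to the reduced Gr\"obner basis. If $M'$ is equivalent to $M$ and
has a variable in common with $M$, then $M'\succeq M$. In particular, $M$ and $N$
are coprime.
\end{lem}

\begin{proof}
Let $z$ be a common variable. Then $M/z$ is standard and equivalent to $M'/z$, so
$M'/z\succeq M/z$. The last assertion follows because $N\prec M$.
\end{proof}

\subsection{Lean monomials}
By an \emph{$x$-monomial} we mean a monomial in $x_1,\dots,x_c$.

\begin{defn}
An $x$-monomial $U$ is \emph{lean} if $[T]\in G^\circ$ for every divisor $T$ of
$U$ of degree at least two.
\end{defn}

\begin{lem}\label{lean}
Every standard $x$-monomial is lean.
\end{lem}

\begin{proof}
Let $T$ be an $x$-monomial of degree at least two with $[T]\notin G^\circ$. Then
$[T]=[z]$ for some $z\in\{1,x_1,\dots,x_c\}$. By \eqref{round}, the vector
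$\gamma=\pi(T)-\pi(z)$ lies in $\NN^{d+1}$, and it is nonzero because
$|\gamma|=\deg T-\deg z\geq 1$. So $T$ is equivalent to $zy^\gamma$, which is
smaller by \eqref{revlex}. Hence $T$ divides no standard monomial.
\end{proof}

A \emph{chain} in a monomial $U$ of degree $s$ is a sequence
$1=T_0\mid T_1\mid\dots\mid T_s=U$ with $\deg T_i=i$.

\begin{lem}\label{count}
Let $U$ be a lean monomial of degree $s$.
\begin{enumerate}
\item If $T\mid T'\mid U$ and $T\ne T'$, then $[T]\neq[T']$.
\item If $T\mid U$ and $[T]=[x_j]$, then $T=x_j$.
\item We have $s\le E+1$.
\item If $U$ involves two different variables, then $2s\le E+3$.
\end{enumerate}
\end{lem}

\begin{proof}
Every divisor of $U$ other than $1$ has nonzero class. Applying this to $T'/T$
gives (1). Statement (2) follows from the definition, because
$0,[x_1],\dots,[x_c]$ are distinct. For (3), choose a chain in $U$. The classes
$[T_2],\dots,[T_s]$ are distinct elements of $G^\circ$.

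For (4), write $U=zz'U_0$ with variables $z\ne z'$, and choose a chain
$T_0,\dots,T_{s-2}$ in $U_0$. We claim that the divisors
$$
zT_i,\quad z'T_i\qquad(1\le i\le s-2),\qquad\text{and}\qquad U
$$
have distinct classes. By (1) and symmetry, it suffices to compare $zT_i$ with
$z'T_l$ for $i\le l$. If their classes agree, then $[z'T_l/T_i]=[z]$. So
$z'T_l/T_i=z$ by (2), which is absurd. Thus we have $2s-3$ distinct elements of
$G^\circ$.
\end{proof}

\begin{rem}
Part (3) is the counting argument of Hoa and St\"uckrad \cite{HS}. Part (4) is in
the spirit of the structure theorem of Savchev and Chen \cite{SC} for zero-sum
free sequences of length greater than $n/2$ in $\ZZ/n$. Leanness is stronger than
zero-sum freeness, and this is why the proof is so short.
\end{rem}

\section{The Interpolation Theorem}\label{tech}

We now show that if two lean monomials of the same class are long enough, then
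that class also has a representative lying below an interior point of the segment
joining them. The monomial order plays no role in this section.

\begin{thm}\label{interp}
Let $U$ and $V$ be coprime lean monomials with $[U]=[V]$ and
$$
\deg U+\deg V\ge E+5 .
$$
Then there are an $x$-monomial $W$ and a number $0<\theta<1$ such that
\begin{equation}\label{goal}
[W]=[U]\qquad\text{and}\qquad \pi(W)\le(1-\theta)\,\pi(U)+\theta\,\pi(V).
\end{equation}
\end{thm}

The proof takes up the rest of the section. We first observe that one of the two
monomials is a power of a variable, so that the classes of its divisors form an
arithmetic progression. We then distinguish cases according to the position of
the variables of the other monomial relative to this progression.

\subsection{Reduction to a progression}
The statement is symmetric in $U$ and $V$. Put $\mu=\deg U$ and $s=\deg V$, and
assume $\mu\ge s$. Then $2\mu\ge E+5$. By Lemma \ref{count}(4),
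$$
U=z^\mu
$$
for a single variable $z\in\{x_1,\dots,x_c\}$. Put $p=\pi(z)$ and $g=[z]$, and
define
$$
P=\{0,g,2g,\dots,\mu g\},\qquad F=G^\circ\setminus P .
$$
Since $U$ is lean, the listed elements of $P$ are distinct, and
$P\cap G^\circ=\{2g,\dots,\mu g\}$. Therefore
\begin{equation}\label{Fsmall}
|F|=E-\mu+1\le s-4 .
\end{equation}
Since $V$ is lean, a divisor of $V$ of degree at least two whose class is not in
$P$ has its class in $F$.

Call a variable $w$ of $V$ \emph{near} if $[w]=jg$ for some integer $j$ with
$-\mu\le j\le\mu$, and \emph{far} otherwise. This notation is kept until the end
of the section.

\subsection{Far variables}
A far variable can occur only in a very special situation.

\begin{lem}\label{far}
If $V$ involves a far variable $w$, then $V=w^s$.
\end{lem}

\begin{proof}
Suppose not. Write $V=w^\kappa V_0$, where $\kappa\ge1$, $w\nmid V_0$, and $V_0$
has degree $r=s-\kappa\ge1$. Choose a chain $T_0,\dots,T_r$ in $V_0$, and
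consider the following divisors of $V$, arranged in rows:
\begin{equation}\label{rows}
\begin{array}{ll}
T_i,\ wT_i & \quad(0\le i\le r-2),\\[2pt]
T_i,\ wT_i,\ \dots,\ w^\kappa T_i & \quad(i=r-1,\ r).
\end{array}
\end{equation}

We claim that they have distinct classes. By Lemma \ref{count}(1), we need only
compare $w^jT_i$ with $w^{j'}T_l$ when $i<l$ and $j>j'$. If their classes agree,
then
$$
[w^{j-j'}]=[T_l/T_i].
$$
If $j-j'=1$, Lemma \ref{count}(2) gives $T_l/T_i=w$, although $w\nmid V_0$. If
$j-j'\ge2$, then $j\ge2$, so $i=r-1$ and $l=r$. In this case $T_l/T_i$ is a
single variable, and Lemma \ref{count}(2) says that $w^{j-j'}$ equals that
variable, which is again impossible. The claim follows.

Because $w$ is far, no two elements of $P$ differ by $[w]$. So of any two
adjacent entries in a row of \eqref{rows}, at least one has its class outside
$P$. This gives at least one such entry in each of the first $r-1$ rows, and at
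least $\lfloor(\kappa+1)/2\rfloor\ge\kappa/2$ in each of the last two. In total
there are at least $r-1+\kappa=s-1$ of them.

The only entries of \eqref{rows} of degree less than two are $1$, $w$ and $T_1$,
and the class of $1$ lies in $P$. Hence at least $s-3$ entries have their classes
in $F$. This contradicts \eqref{Fsmall}.
\end{proof}

When both monomials are powers of variables, an exchange of factors is enough.

\begin{lem}\label{pure}
If $V=w^s$ for a variable $w$, then \eqref{goal} has a solution.
\end{lem}

\begin{proof}
The classes $[w^l]$ with $2\le l\le s-1$ are $s-2$ distinct elements of
$G^\circ$, all different from $[V]=\mu g$. By \eqref{Fsmall}, one of them lies in
$P$. So
$$
[w^l]=ig\qquad\text{for some } 0<l<s \text{ and } 0<i<\mu .
$$
Since $[w^s]=\mu g$, the pair $(s-l,\mu-i)$ has the same property as $(l,i)$.
Passing to it if necessary, we may assume that $l/s\le i/\mu$. Put
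$W=z^{\mu-i}w^l$ and $\theta=l/s$. Then $[W]=\mu g$, and
$$
\pi(W)=\Big(1-\frac i\mu\Big)\pi(U)+\frac ls\,\pi(V)
\le(1-\theta)\,\pi(U)+\theta\,\pi(V).
$$
\end{proof}

\subsection{Near variables}
In the remaining case $V$ may involve many variables. The key observation is that
their vectors become totally ordered once we add suitable multiples of $p$. A
single sorting therefore controls all $d+1$ coordinates.

\begin{lem}\label{near}
If every variable of $V$ is near, then \eqref{goal} has a solution.
\end{lem}

\begin{proof}
Let $w$ be a variable of $V$. Its class is not $0$. It is not $g$, because $U$
and $V$ are coprime. It is not one of $2g,\dots,\mu g$, because these lie in
$G^\circ$. So $[w]=-ng$ for some integer $1\le n\le\mu$. We may thus write
$$
V=w_1w_2\cdots w_s,\qquad [w_i]=-n_ig,\qquad
\mu\ge n_1\ge n_2\ge\dots\ge n_s\ge1,
$$
where the $w_i$ are variables, not necessarily distinct.

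Let $\rho$ be the order of $g$. Then $\rho>\mu$, and we put $\delta=\rho-\mu$.
The equality $[U]=[V]$ says that
\begin{equation}\label{wrap}
n_1+\dots+n_s=t\rho-\mu
\end{equation}
for some integer $t\ge1$.

We claim that $t\ge2$. If $t=1$, the sum in \eqref{wrap} equals $\delta$. So for
$2\le i\le s-1$ we have
$$
[w_1\cdots w_i]=(\rho-n_1-\dots-n_i)\,g,\qquad
\mu<\rho-n_1-\dots-n_i<\rho .
$$
These $s-2$ classes are distinct and lie outside $P$, hence in $F$. This
contradicts \eqref{Fsmall} and proves the claim.

The vector $\pi(w_i)$ is the representative of $-n_ig$ in $[0,1)^{d+1}$.
Therefore
$$
v_i:=\pi(w_i)+n_ip=\lceil n_ip\rceil .
$$
Since $p\ge0$, it follows that
\begin{equation}\label{nested}
v_1\ge v_2\ge\dots\ge v_s\ge0 .
\end{equation}
Let $J$ be the set of multiples of $t$ in $\{1,\dots,s\}$. For $i\in J$,
\eqref{nested} gives $tv_i\le v_{i-t+1}+\dots+v_i$. Summing over $J$ and using
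\eqref{wrap}, we get
\begin{equation}\label{upper}
t\sum_{i\in J}v_i\ \le\ \sum_{i=1}^s v_i\ =\ \pi(V)+(t\rho-\mu)\,p .
\end{equation}
For an estimate in the other direction, put $n_i=0$ for $i>s$. For $i\in J$ we
have $tn_i\ge n_i+\dots+n_{i+t-1}$. Summing over $J$, and using that each of
$n_1,\dots,n_{t-1}$ is at most $\mu$, we get
\begin{equation}\label{lower}
t\sum_{i\in J}n_i\ \ge\ \sum_{i\ge t}n_i\ \ge\ (t\rho-\mu)-(t-1)\mu\ =\ t\delta .
\end{equation}

By \eqref{lower}, the integer $j=\sum_{i\in J}n_i-\delta$ is nonnegative. So we
may define
$$
W=z^{j}\prod_{i\in J}w_i .
$$
Its class is $-\delta g=\mu g=[U]$. By \eqref{upper},
\begin{align*}
\pi(W)=\sum_{i\in J}v_i-\delta p
&\le\frac1t\,\pi(V)+\Big(\rho-\frac\mu t-\delta\Big)p\\
&=\frac1t\,\pi(V)+\Big(1-\frac1t\Big)\pi(U).
\end{align*}
Since $t\ge2$, this is \eqref{goal} with $\theta=1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
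If all variables of $V$ are near, apply Lemma \ref{near}. Otherwise $V$ is a
power of a variable by Lemma \ref{far}, and Lemma \ref{pure} applies.
\end{proof}

\section{The Degree Bound}\label{proofs}

In this section we deduce the results stated in the Introduction and show that
they cannot be improved.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M-N$ be an element of the reduced Gr\"obner basis, of degree $k$. We must
show that $k\le E+2$.

Suppose first that $M$ is an $x$-monomial. A divisor of $M$ of degree $k-1$ is
standard, hence lean. So $k-1\le E+1$ by Lemma \ref{count}(3), as required.

From now on, assume that $M$ involves some $y_l$. Since $N\prec M$,
\eqref{revlex} shows that $N$ does too. Write
$$
M=Uy^\alpha,\qquad N=Vy^\beta,\qquad \alpha,\beta\ne0,
$$
where $U$ and $V$ are $x$-monomials. Both $U$ and $V$ are standard, because $U$
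is a proper divisor of $M$ and $V$ divides $N$. So both are lean by Lemma
\ref{lean}. By Lemma \ref{share} they are coprime, and $\alpha$ and $\beta$ have
disjoint supports. Put
$$
u=\pi(U)+\alpha=\pi(V)+\beta .
$$
In particular $[U]=[V]$. Since the supports of $\alpha$ and $\beta$ are disjoint,
$$
v:=\min(\pi(U),\pi(V))=\pi(U)-\beta=\pi(V)-\alpha .
$$
Let $D=|v|$, a nonnegative integer. Then
\begin{equation}\label{degrees}
\deg U=D+|\beta|,\qquad \deg V=D+|\alpha|,\qquad \deg U+\deg V=k+D .
\end{equation}
So $U\ne1$, and $[U]\ne0$ by Lemma \ref{count}(1). The vector $v\geq 0$ has class
$[U]$, so it is not an integer vector. Hence $D\ge1$, and $U$ and $V$ both have
degree at least two.

Assume now that $k\ge E+3$. We derive a contradiction in each of two cases.

\medskip
\noindent\emph{Case 1: $D\ge2$.}
By \eqref{degrees} we have $\deg U+\deg V\ge E+5$. Let $W$ and $\theta$ be given
by Theorem \ref{interp}. The vector $\gamma=u-\pi(W)$ is integral, and
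$$
\gamma\ge(1-\theta)\,\alpha+\theta\,\beta .
$$
So $M'=Wy^\gamma$ is a monomial equivalent to $M$, and it is divisible by every
$y_l$ that divides $M$ or $N$. In particular it has a variable in common with
$M$. Hence $M'\succeq M$ by Lemma \ref{share}.

Let $t$ be the largest index such that $y_t$ divides $MN$. If $y_t$ divided $M$,
then $N$ would involve none of $y_t,\dots,y_d$, and \eqref{revlex} would give
$M\prec N$. So $M$ involves none of $y_t,\dots,y_d$. As $y_t$ divides $M'$, we
get $M'\prec M$ from \eqref{revlex}, a contradiction.

\medskip
\noindent\emph{Case 2: $D=1$.}
Now $\deg U+\deg V\ge E+4$. Choose a chain in $U$ and a chain in $V$, and in each
of them keep the proper divisors of degree at least two. This leaves
$$
(\deg U-2)+(\deg V-2)\ge E
$$
monomials. Their classes lie in $G^\circ\setminus\{[U]\}$, which has $E-1$
elements, and the classes within each chain are distinct. So there are
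factorizations
$$
U=U_1U_2,\qquad V=V_1V_2,\qquad [U_1]=[V_1],\qquad [U_2]=[V_2],
$$
in which none of the four factors is $1$.

We claim that
\begin{equation}\label{exchange}
\pi(U_1V_2)\le u\qquad\text{and}\qquad\pi(V_1U_2)\le u .
\end{equation}
The vector $v$ is nonnegative, has coordinate sum $1$, and is not integral. So
all its coordinates are less than $1$. Fix a coordinate $l$. Then $\pi(U)_l<1$ or
$\pi(V)_l<1$. If $\pi(V)_l<1$, then \eqref{round} gives
$\pi(V_i)_l\le\pi(U_i)_l$ for $i=1,2$. So both $\pi(U_1V_2)_l$ and
$\pi(V_1U_2)_l$ are at most $\pi(U)_l\le u_l$. If $\pi(U)_l<1$, the same argument
applies with $U$ and $V$ interchanged. This proves \eqref{exchange}.

The monomials $U_1V_2$ and $V_1U_2$ have class $[U]$. By \eqref{exchange}, there
are therefore monomials
$$
M'=U_1V_2\,y^{\gamma'},\qquad M''=V_1U_2\,y^{\gamma''}
$$
equivalent to $M$. We have $\gamma'+\gamma''=2u-\pi(UV)=\alpha+\beta$, so
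$M'M''=MN$. Each of $M'$ and $M''$ has a variable in common with $M$. Lemma
\ref{share} now gives
$$
M'M''\succeq M^2\succ MN,
$$
a contradiction.
\end{proof}

Corollary \ref{gens} follows, since a Gr\"obner basis generates the ideal.

\subsection{Sums of lattice points}
Corollary \ref{gens} can be restated without any algebra.

\begin{cor}\label{moves}
Let $A\subset\ZZ^d$ be a finite set whose convex hull is a $d$-simplex, of
normalized volume $e$ in the affine lattice generated by $A$. Then any two ways
of writing a point as a sum of $n$ elements of $A$ are connected by a sequence of
steps, each of which replaces at most $e-|A|+d+2$ summands by equally many
elements of $A$ with the same sum.
\end{cor}

\begin{proof}
If $|A|=d+1$, the representation is unique. Otherwise the two representations are
equivalent monomials, so they reduce to the same standard monomial modulo the
Gr\"obner basis. By Theorem \ref{main}, each reduction step changes at most
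$e-c+1=e-|A|+d+2$ summands.
\end{proof}

\subsection{Sharpness, and questions}
Since $E\ge0$, we always have $e\ge c+1$. The following classical curves show
that the bound is attained in this whole range.

\begin{example}\label{sharp}
Let $c\ge1$ and $e\ge c+1$. Put $k=e-c+1$ and
$$
A=\{0,\ 1,\ k,\ k+1,\ \dots,\ e\}\subset\ZZ .
$$
The corresponding curve has degree $e$ and codimension $c$. There are exactly two
ways to write $k$ as a sum of $k$ elements of $A$, namely
$$
1+\dots+1=k+0+\dots+0 ,
$$
and they have no summand in common. So the associated binomial of degree $k$ is
not in the ideal generated by the binomials of lower degree. Every homogeneous
generating set of $I_A$ thus has an element of degree $e-c+1$. Iterated cones
over this curve give simplicial examples with the same $e$ and $c$ in every
dimension.
\end{example}

The threshold in the interpolation theorem is also close to the truth.

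\begin{example}
Let $A=\{0,1,e-1,e\}$ with $e\ge4$, so that $E=e-3$. Let $x_1$ and $x_2$
correspond to $1$ and $e-1$. For $2\le\mu\le e-2$, the monomials $U=x_1^\mu$ and
$V=x_2^{e-\mu}$ are lean and have the same class, and $\deg U+\deg V=E+3$. The
vectors $\pi(U)$ and $\pi(V)$ are incomparable, and every $x$-monomial of this
class is divisible by $U$ or by $V$. So \eqref{goal} has no solution.
\end{example}

Two natural extensions are not reached by our argument.

\begin{question}
Is there a version of Theorem \ref{interp} for three or more lean monomials of
the same class, with a hypothesis on the sum of their degrees? The higher
syzygies of $K[x,y]/I_A$ over $K[y]$ are governed by such collections. Our proof
begins by showing that one monomial is a pure power, and this step is not
available when all of them have degree at most $E/2$.
\end{question}

\begin{question}
Does an arbitrary projective toric ideal have a Gr\"obner basis of degree at most
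$e-c+1$? A triangulation of the polytope provides one finite group for each
maximal simplex, and the orders of these groups add up to $e$. We do not know how
to compare partial sums that belong to different simplices.
\end{question}

\end{document}
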